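\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Optimal Mixing of Low-Temperature Ising Dynamics\\ within a Phase on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics for the ferromagnetic Ising model on a random $d$-regular graph with $n$ vertices. Below the critical temperature the model has two phases, and the dynamics needs exponential time to pass between them. We prove that from the all-plus configuration it nevertheless reaches the plus phase in $\Theta(n\log n)$ steps, for every $d\ge3$ and \emph{every} $\beta>\beta_c(d)$. A bound of this order was previously known only for $\beta$ sufficiently far above $\beta_c(d)$; the best bound in the whole regime was $n^{3/2+o(1)}$. As a consequence, the Gibbs distribution can be sampled in $O(n\log n)$ steps at all non-critical temperatures. The proof combines a monotone coupling on balls of constant radius with a multiscale use of hypercontractivity on trees.
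\end{abstract}

\section{Introduction}

The \emph{ferromagnetic Ising model} on an $n$-vertex graph $G=(V,E)$, at inverse temperature $\beta>0$, is the distribution
\begin{equation}\label{eq:gibbs}
\mu(\sigma)=\frac1Z\exp\Big(\beta\sum_{xy\in E}\sigma_x\sigma_y\Big),\qquad \sigma\in\{\pm1\}^V.
\end{equation}
A step of its \emph{Glauber dynamics} selects a random vertex and redraws its spin from the conditional distribution given all other spins. We write $P$ for the transition matrix.

On graphs of degree $d$, the behavior of this chain changes abruptly at the critical point $\beta_c(d)$ of the $d$-regular tree, defined by $(d-1)\tanh\beta_c(d)=1$. For $\beta<\beta_c(d)$, Mossel and Sly~\cite{MS} proved that the mixing time is $O(n\log n)$ on every such graph. For $\beta>\beta_c(d)$, the mixing time on a random $d$-regular graph is exponential in $n$ (see~\cite{DM}). The reason is that the magnetization $M(\sigma)=\sum_x\sigma_x$ is exponentially unlikely to be near zero, so the chain rarely moves between the \emph{plus phase} $\mu^+=\mu(\cdot\mid M\ge0)$ and its mirror image $\mu^-$.

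This bottleneck should be the only obstacle to fast convergence: started from the all-plus configuration $\one$, the chain ought to approach $\mu^+$ as quickly as it approaches $\mu$ at high temperature. Gheissari and Sinclair~\cite{GhS} proved this for sufficiently large $\beta$, and it has been open whether it holds all the way to $\beta_c(d)$. Our main result is that it does.

\begin{theorem}\label{thm:main}
Fix $d\ge3$, $\beta>\beta_c(d)$ and $K>0$. There are constants $C,c>0$ such that a uniformly random $d$-regular graph on $n$ vertices satisfies the following with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] If $Cn\log n\le t\le e^{cn}$, then $\tv{P^t(\one,\cdot)-\mu^+}\le n^{-K}$.
\item[(ii)] If $t\le cn\log n$, then $\tv{P^t(\one,\cdot)-\mu^+}=1-o(1)$.
\end{enumerate}
\end{theorem}

\noindent
Several papers have enlarged the range of temperatures in~\cite{GhS}. Gheissari, Sly and Sohn~\cite{GSS} proved rapid convergence for $\beta$ at least of order $(\log d)/d$, and for a wider class of biased initial states. Paliy and Sohn~\cite{PS} and Li and Sly~\cite{LiS} reached $\beta\ge C/d$ for a large constant $C$. None of these results extends to $\beta_c(d)$. The first one that does is due to Galanis and \v{S}tefankovi\v{c}~\cite{GaS}, who very recently obtained a bound of $n^{3/2+o(1)}$ steps from a weak Poincar\'e inequality and simulated annealing. Theorem~\ref{thm:main} replaces this bound by the correct order.

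Since the two phases are symmetric, the theorem also provides a sampler for $\mu$.

\begin{cor}\label{cor:sample}
Fix $d\ge3$, $\beta\ne\beta_c(d)$ and $K>0$. With probability $1-o(1)$ over the random $d$-regular graph, the Glauber dynamics started from $\one$ or $-\one$, each with probability $1/2$, is within total variation distance $n^{-K}$ of $\mu$ after $O(n\log n)$ steps.
\end{cor}

\noindent
The case $\beta<\beta_c(d)$ is the result of~\cite{MS}. For general $\beta>\beta_c(d)$, the fastest earlier sampler we know of is that of~\cite{GaS}, with running time $n^{3/2+o(1)}$. On arbitrary graphs, polynomial-time algorithms go back to Jerrum and Sinclair~\cite{JS}, and Feng, Guo and Zhang~\cite{FGZ} give a sampler with running time $\widetilde O(n^2)$.

After a sketch of the argument, we collect notation and known results in Section~\ref{sec:background}. Section~\ref{sec:main} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:sample} from three lemmas, which are then proved in Sections~\ref{sec:influence}, \ref{sec:hyper} and~\ref{sec:equilibrium}.

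\subsection{Overview of Techniques}

We couple the chain $X_t$ started from $\one$ with a chain $Y_t\le X_t$ started from $\mu^+$, in continuous time. The goal is to show that the probability of a disagreement at any vertex decays at a constant exponential rate. Approximating the graph by a tree shows this only down to a level $n^{-c}$, where $c$ is small near $\beta_c(d)$. We must go below $1/n$, so we need a recurrence that is \emph{linear} in the disagreement probabilities.

At high temperature, Mossel and Sly~\cite{MS} obtain such a recurrence by freezing the spins outside a ball of constant radius. They use the fact that the total influence of the boundary on the center is small for every boundary condition. For $\beta>\beta_c(d)$ this is false. We show that it remains true for all boundary conditions above $Y_t$, unless $Y_t$ lies in a local bad event $E_0$. The probability of $E_0$ is a small constant. The difficulty is that disagreements eventually become much rarer than $E_0$, so they could all be located where $E_0$ occurs.

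To exclude this we look backwards in time. Let $E_{j+1}$ consist, roughly, of the configurations from which the dynamics has a non-negligible chance of being in $E_j$ a constant time $s$ later. If $E_j$ occurs near a disagreement, then either $E_{j+1}$ occurred near a disagreement at time $s$ earlier, or something unlikely happened in between. The second alternative involves fresh randomness, so it contributes a small linear term to the recurrence.

The first alternative can be iterated. We let the radius on which $E_j$ depends double with each step. The log-Sobolev inequality of Martinelli, Sinclair and Weitz~\cite{MSW} for trees implies that, meanwhile, our bound on the probability of $E_j$ is raised to the sixteenth power. At radius $\sqrt{\log n}$, where the graph is still tree-like, the probability is therefore $\exp(-\Omega(\log^2n))$. Only this last event has to be estimated on the random graph, and it is so unlikely that a first moment bound suffices. The pairing of hypercontractivity with finite speed of propagation is classical for lattice systems~\cite{SZ}; here we apply it only to the bad events, and never need a log-Sobolev inequality on $G$.

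\section{Background}\label{sec:background}

Throughout, $d\ge3$ and $\beta>\beta_c(d)$ are fixed, $b=d-1$ and $\theta=\tanh\beta$, so that $b\theta>1$. Constants may depend on $d$ and $\beta$, and $n$ is large with $dn$ even. We write \emph{w.h.p.}\ for ``with probability $1-o(1)$ over the graph.''

\subsection{Random regular graphs}

Let $B(v,R)$ be the subgraph induced by the vertices within distance $R$ of $v$, and let $S(v,R)$ be the set of vertices at distance exactly $R$. Note that $|B(v,R)|\le d^{R+1}$. We set
\[
r=\lfloor\sqrt{\log n}\rfloor,\qquad \Lambda_v=B(v,r).
\]
A finite connected graph is \emph{tree-like} if it has maximum degree at most $d$ and contains at most one cycle. W.h.p., every $\Lambda_v$ is tree-like~\cite[Lemma 2.1]{LuS}.

In the \emph{configuration model}, each vertex has $d$ half-edges, and the half-edges are joined by a uniformly random perfect matching. The result is a simple graph with probability bounded away from zero, and is then uniformly distributed~\cite{Wor}. So whatever holds w.h.p.\ in this model holds w.h.p.\ for the random regular graph.

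\subsection{The monotone coupling}\label{sub:coupling}

In the continuous-time dynamics, each vertex is updated at the rings of its own rate-one Poisson clock. Each ring carries an independent uniform mark in $[0,1]$, and the new spin is $+1$ if the mark is below the conditional probability of $+1$. Running several copies with the same clocks and marks preserves the coordinatewise order. We use the censoring inequality of Peres and Winkler.

\begin{theorem}[\cite{PW}]\label{thm:censor}
Start a ferromagnetic Ising model from $\one$ and update a fixed sequence of vertices. If some of the updates are omitted, then the law of the final configuration stochastically increases.
\end{theorem}

A walk $x_0,x_1,\dots,x_k$ in $G$ is \emph{active} in a time interval if the clocks of $x_1,\dots,x_k$ ring at increasing times in that interval. For an interval of length $s$ this has probability at most $s^k/k!$. Hence the expected number of active walks of length greater than $R$ that end in $B(v,R)$ is at most
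\begin{equation}\label{eq:speed}
\eta_s(R)=d^{R+1}\sum_{k>R}\frac{(ds)^k}{k!}.
\end{equation}
For fixed $s$, this decays faster than any exponential in $R$. An update can create a disagreement between two copies only if they disagree at a neighbor. So every disagreement at the end of the interval is reached by an active walk, possibly of length zero, from a disagreement at its start.

Let $\kappa=\mu(|M|\le2)$. The next fact says that $\mu^+$ is nearly stationary when $\kappa$ is small.

\begin{fact}\label{fact:stationary}
Start from $\mu^+$ and update a fixed sequence of $k$ vertices. The resulting law is within total variation distance $k\kappa$ of $\mu^+$.
\end{fact}

\begin{proof}
The density of $\mu^+$ with respect to $\mu$ takes values in $[0,2]$, and one update changes it only on the set $\{|M|\le2\}$. This gives the case $k=1$. The general case follows from the triangle inequality, since updates do not increase total variation distance.
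\end{proof}

\subsection{The plus measure on tree-like graphs}\label{sub:plus}

Summing out a leaf that carries an external field $h\in[-\infty,\infty]$ adds the field
\[
g(h)=\frac12\log\frac{\cosh(h+\beta)}{\cosh(h-\beta)}=\operatorname{artanh}(\theta\tanh h)
\]
to its neighbor. The function $g$ is odd and increasing, and $g(\infty)=\beta$. Its derivative is strictly decreasing in $|h|$, with $g'(0)=\theta$. As $b\theta>1$, the equation $h=bg(h)$ has exactly three solutions, $0$ and $\pm h_*$, and $bg'(h_*)<1$. The iterates of $bg$ from any point of $(0,\infty]$ converge monotonically to $h_*$. We put $g_*=g(h_*)$ and fix $h_0\in(0,h_*)$ such that
\begin{equation}\label{eq:rho}
\rho:=bg'(h_0)<1.
\end{equation}

For a tree-like graph $A$, define the \emph{plus measure}
\[
\pi_A(\sigma)\propto\exp\Big(\beta\sum_{xy\in E(A)}\sigma_x\sigma_y+g_*\sum_{x\in A}(d-\deg_Ax)\,\sigma_x\Big).
\]

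\begin{fact}\label{fact:marginal}
Let $A$ be tree-like.
\begin{enumerate}
\item[(i)] If $f$ is an edge on the cycle of $A$, then $e^{-6\beta}\le\pi_A/\pi_{A-f}\le e^{6\beta}$.
\item[(ii)] If $A'$ is a connected induced subgraph of $A$, then the marginal of $\pi_A$ on $A'$ is at most $e^{6\beta}\pi_{A'}$.
\end{enumerate}
\end{fact}

\begin{proof}
Deleting $f$ changes the exponent by at most $\beta+2g_*\le3\beta$, which gives (i). A leaf $x$ of $A$ carries the field $bg_*=h_*$, so summing it out turns $\pi_A$ into $\pi_{A-x}$. If $A$ is a tree, or its cycle lies in $A'$, then $A'$ is obtained by removing leaves one by one, and the marginal equals $\pi_{A'}$. Otherwise, first delete a cycle edge that is not in $A'$ and use (i).
\end{proof}

\subsection{Log-Sobolev inequalities}\label{sub:lsi}

Let $\sigma^x$ denote $\sigma$ with the spin at $x$ reversed. A measure $\pi$ on $\{\pm1\}^A$ satisfies $\mathrm{LS}(C)$ if
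\[
\Ent_\pi(f^2)\le C\sum_{x\in A}\E_\pi\big[(f(\sigma^x)-f(\sigma))^2\big]\qquad\text{for all }f,
\]
where $\Ent_\pi(f)=\E_\pi[f\log f]-\E_\pi[f]\log\E_\pi[f]$. This property passes to marginals and to limits. If $\pi$ satisfies $\mathrm{LS}(C)$ and $1/L\le\pi'/\pi\le L$, then $\pi'$ satisfies $\mathrm{LS}(L^2C)$~\cite{HS}. We rely on the following two results.

\begin{theorem}[Martinelli, Sinclair and Weitz~\cite{MSW}]\label{thm:msw}
For every $b\ge2$ and $\beta>0$ there is $C<\infty$ such that the Ising model on the complete $b$-ary tree of any depth, with plus boundary condition, satisfies $\mathrm{LS}(C)$.
\end{theorem}

\begin{theorem}[{Hypercontractivity; see~\cite[Theorem 3.5]{DSC}}]\label{thm:gross}
Let $Q_s$ be the semigroup of a finite continuous-time Markov chain that is reversible with respect to $\pi$. Suppose its Dirichlet form satisfies $\mathcal E(f,f)\ge c\,\Ent_\pi(f^2)$ for all $f$. Then $\|Q_sf\|_{L^q(\pi)}\le\|f\|_{L^2(\pi)}$ whenever $2\le q\le1+e^{4cs}$.
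\end{theorem}

\section{Mixing within the plus phase}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}, assuming three lemmas. The first bounds the influence of a sphere on its center. For a vertex $v$ and a radius $R$, let $\psi_{v,R}(\sigma)$ be the probability under $\mu$ that $v$ has spin $+1$, given that the spins on $S(v,R)$ are those of $\sigma$.

\begin{lemma}\label{lem:influence}
For every $R_{\min}$ there is $R_{\max}$ with the following property. If $\Lambda_v$ is tree-like, then there are a radius $R\in[R_{\min},R_{\max}]$ and an event $E_0$, determined by the spins on $S=S(v,R)$, such that $\pi_{\Lambda_v}(E_0)\le d^{-16R}$ and
\begin{equation}\label{eq:lipschitz}
\psi_{v,R}(\sigma')-\psi_{v,R}(\sigma)\le\frac{|\{w\in S:\sigma'_w\ne\sigma_w\}|}{8|S|}
\qquad\text{for all }\sigma\notin E_0\text{ and }\sigma'\ge\sigma.
\end{equation}
The choice of $R$ and $E_0$ depends on $G$ only through the rooted graph $\Lambda_v$.
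\end{lemma}

\noindent
The second lemma supplies the sequence of bad events.

\begin{lemma}\label{lem:events}
There are constants $s>0$ and $R_{\min}\ge3$ such that $\eta_s(R)\le d^{-4R}$ for all $R\ge R_{\min}$, and the following holds. Let $\Lambda_v$ be tree-like and let $R_0\ge R_{\min}$. Let $E_0$ be determined by the spins in $B(v,R_0)$, with $\pi_{\Lambda_v}(E_0)\le d^{-16R_0}$. Put $R_j=2^jR_0$ and suppose $R_J<r$. Then there are events $E_1,\dots,E_J$, depending only on $\Lambda_v$, $R_0$ and $E_0$, such that:
\begin{enumerate}
\item[(i)] $E_j$ is determined by the spins in $B(v,R_j)$, and $\pi_{\Lambda_v}(E_j)\le d^{-16^{j+1}R_0}$;
\item[(ii)] for $0\le j<J$, the continuous-time dynamics on $G$ started from any $\sigma\notin E_{j+1}$ is in $E_j$ at time $s$ with probability at most $2d^{-4R_j}$.
\end{enumerate}
\end{lemma}

\noindent
The third lemma contains what we need about $\mu$ on the random graph. A \emph{local rule} assigns to each vertex $v$, and each possible tree-like value $\Lambda$ of $\Lambda_v$, a set $E(\Lambda,v)\subseteq\{\pm1\}^\Lambda$.

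\begin{lemma}\label{lem:equilibrium}
There are $c,\gamma>0$ and $m_*\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] w.h.p., $\kappa\le e^{-cn}$;
\item[(ii)] w.h.p., $\mu\big(\,\big||M|-m_*n\big|>n^{1-\gamma}\big)=o(1)$;
\item[(iii)] if $c_0>0$ is fixed and a local rule satisfies $\pi_\Lambda(E(\Lambda,v))\le e^{-2c_0\log^2n}$ for all $\Lambda$ and $v$, then w.h.p.\ $\mu^+(E(\Lambda_v,v))\le e^{-c_0\log^2n}$ for all $v$.
\end{enumerate}
\end{lemma}

Let $X_t\ge Y_t$ be monotonically coupled copies of the continuous-time dynamics, with $X_0=\one$ and $Y_0\sim\mu^+$. Define
\[
D_t=\{x:X_t(x)\ne Y_t(x)\},\qquad \delta(t)=\max_{x\in V}\Pr[x\in D_t].
\]
The three lemmas yield exponential decay of $\delta$ down to a superpolynomially small level.

\begin{lemma}\label{lem:decay}
There are a constant $\lambda>0$, a time $t_0=O(\log\log n)$ and $\varepsilon_n=\exp(-\Omega(\log^2n))$ such that w.h.p.
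\[
\delta(t)\le e^{-\lambda(t-t_0)}+2\varepsilon_n\qquad\text{for all }0\le t\le n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar X_t\ge\bar Y_t$ be monotonically coupled copies of the discrete-time chain, started from $\one$ and $\mu^+$. By Fact~\ref{fact:stationary},
\[
\tv{P^t(\one,\cdot)-\mu^+}\le\tfrac12\big(\E M(\bar X_t)-\E M(\bar Y_t)\big)+t\kappa.
\]
By Lemma~\ref{lem:decay} there is $t_1=O(\log n)$ with $\delta(t_1)\le n^{-K-2}$. Let $t\ge2nt_1$. The number of clock rings up to time $t_1$ exceeds $t$ with probability $e^{-\Omega(n)}$. Also, $\E M(\bar X_k)$ is non-increasing in $k$, since the chain is monotone and starts from the top. Hence
\[
\E M(\bar X_t)\le\E M(X_{t_1})+e^{-\Omega(n)}\le\E M(Y_{t_1})+2n\delta(t_1)+e^{-\Omega(n)}.
\]
By Fact~\ref{fact:stationary}, both $\E M(Y_{t_1})$ and $\E M(\bar Y_t)$ are within $2nt\kappa$ of $\E_{\mu^+}M$. The distance to $\mu^+$ is therefore at most $n^{-K-1}+3nt\kappa+e^{-\Omega(n)}$, and part (i) follows from Lemma~\ref{lem:equilibrium}(i).

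For part (ii), let $t\le\frac\gamma2n\log n$. By Lemma~\ref{lem:equilibrium} and Fact~\ref{fact:stationary}, with probability $1-o(1)$ both $M(\bar Y_0)$ and $M(\bar Y_t)$ are within $n^{1-\gamma}$ of $m_*n$. In particular $\bar Y_0$ has $\Omega(n)$ minus spins. Each of them escapes being updated with probability $\Omega(n^{-\gamma/2})$, and these events are pairwise negatively correlated. By Chebyshev's inequality, $\Omega(n^{1-\gamma/2})$ of them are never updated with probability $1-o(1)$. Each such vertex contributes $2$ to $M(\bar X_t)-M(\bar Y_t)$. So the event $M>m_*n+n^{1-\gamma}$ has probability $1-o(1)$ for $\bar X_t$, and probability $o(1)$ under $\mu^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
For $\beta<\beta_c(d)$, the exponential contraction of the monotone coupling proved in~\cite{MS} gives the claim. For $\beta>\beta_c(d)$, apply Theorem~\ref{thm:main}(i) with $K+1$ to both initial states, and note that $\frac12(\mu^++\mu^-)$ is within distance $\kappa$ of $\mu$.
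\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Take $s$ and $R_{\min}$ from Lemma~\ref{lem:events}, and then $R_{\max}$ from Lemma~\ref{lem:influence}. For each $v$, let $R_0$ and $E_0$ be given by Lemma~\ref{lem:influence}. Let $J$ be the largest integer with $R_J<r$, and let $E_1,\dots,E_J$ be given by Lemma~\ref{lem:events}. Then $J\le\log_2r$ and
\[
16^J\ge(r/2R_{\max})^4=\Omega(\log^2n).
\]
Thus $E_J$ is a local rule to which Lemma~\ref{lem:equilibrium}(iii) applies. We may therefore assume that $\kappa\le e^{-cn}$ and that, for every $v$, the ball $\Lambda_v$ is tree-like and
\begin{equation}\label{eq:last}
\mu^+(E_J)\le\exp(-\Omega(\log^2n)).
\end{equation}
Fix $v$, write $B_j=B(v,R_j)$, and set
\[
a_j(t)=\Pr[D_t\cap B_j\ne\emptyset,\ Y_t\in E_j].
\]

\medskip\noindent\emph{Step 1: contraction outside $E_0$.}
Let $\phi(\sigma)$ be the probability that $v$ has spin $+1$ after running the dynamics from $\sigma$ for time $T$, with updates allowed only in $B(v,R_0-1)$. This function depends only on the spins in $B_0$, and it tends to $\psi_{v,R_0}(\sigma)$ as $T\to\infty$. There are finitely many isomorphism types of $B_0$, so we can fix a constant $T>0$ such that $|\phi-\psi_{v,R_0}|\le1/(16|B_0|)$ for all $v$.

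Omit all updates outside $B(v,R_0-1)$ during $(t,t+T]$. By Theorem~\ref{thm:censor}, applied conditionally on the clocks, $\Pr[X_{t+T}(v)=1]\le\E\phi(X_t)$. By Fact~\ref{fact:stationary}, the law of $Y_{t+T}$ is within $n(t+T)\kappa$ of $\mu^+$ whether or not these updates are omitted. Hence
\[
\Pr[v\in D_{t+T}]\le\E[\phi(X_t)-\phi(Y_t)]+2n(t+T)\kappa.
\]
The difference $\phi(X_t)-\phi(Y_t)$ is at most $1$, and it vanishes if $D_t\cap B_0=\emptyset$. If $D_t\cap B_0\ne\emptyset$ and $Y_t\notin E_0$, then by~\eqref{eq:lipschitz} it is at most
\[
\frac{|D_t\cap B_0|}{8|B_0|}+\frac{|D_t\cap S(v,R_0)|}{8|S(v,R_0)|}.
\]
Taking expectations,
\begin{equation}\label{eq:step1}
\Pr[v\in D_{t+T}]\le\tfrac14\delta(t)+a_0(t)+2n(t+T)\kappa.
\end{equation}

\medskip\noindent\emph{Step 2: moving back one scale.}
We claim that for $0\le j<J$ and $t\ge s$,
\begin{equation}\label{eq:step2}
a_j(t)\le16^{-(j+1)}\delta(t-s)+a_{j+1}(t-s).
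\end{equation}
Split the event defining $a_j(t)$ according to the state at time $t-s$. This state is independent of the clocks and marks in $(t-s,t]$.
\begin{enumerate}
\item[(a)] Suppose $D_{t-s}\cap B_{j+1}=\emptyset$. Then a walk of length greater than $R_j$ from $D_{t-s}$ to $B_j$ must be active. Any given walk starts in $D_{t-s}$ with probability at most $\delta(t-s)$. By independence and~\eqref{eq:speed}, this case contributes at most $d^{-4R_j}\delta(t-s)$.
\item[(b)] Suppose $D_{t-s}\cap B_{j+1}\ne\emptyset$ and $Y_{t-s}\notin E_{j+1}$. This has probability at most $d^{2R_j+1}\delta(t-s)$. Given any such state, $Y_t\in E_j$ with probability at most $2d^{-4R_j}$, by Lemma~\ref{lem:events}(ii).
\item[(c)] The remaining case contributes at most $a_{j+1}(t-s)$.
\end{enumerate}
Since $d\ge3$ and $R_j\ge3\cdot2^j$, the total coefficient of $\delta(t-s)$ is at most $3d^{1-2R_j}\le d^{-R_j}\le16^{-(j+1)}$. This proves~\eqref{eq:step2}.

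\medskip\noindent\emph{Step 3: the recurrence.}
Let $t_0=T+s\log_2r$. Combine~\eqref{eq:step1} with $J$ applications of~\eqref{eq:step2}. The final term is bounded using $a_J(t)\le\mu^+(E_J)+nt\kappa$ and~\eqref{eq:last}. For $t_0<t\le n$ we get
\begin{equation}\label{eq:recurrence}
\Pr[v\in D_t]\le\frac14\delta(t-T)+\sum_{j=1}^{J}16^{-j}\delta(t-T-js)+\varepsilon_n,
\end{equation}
where $\varepsilon_n=\exp(-\Omega(\log^2n))$ does not depend on $v$ or $t$.

Choose $\lambda>0$ with $e^{\lambda T}\le2$ and $e^{\lambda s}\le2$. The bound in the lemma is trivial for $t\le t_0$. If it holds at all times up to $t-T$, then the right-hand side of~\eqref{eq:recurrence} is at most
\[
e^{-\lambda(t-t_0)}\Big(\frac12+2\sum_{j\ge1}8^{-j}\Big)+2\varepsilon_n\Big(\frac14+\frac1{15}\Big)+\varepsilon_n
\le e^{-\lambda(t-t_0)}+2\varepsilon_n.
\]
As $v$ was arbitrary, the lemma follows by induction in steps of length $T$.
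\end{proof}

\section{The influence of a typical boundary}\label{sec:influence}

In this section we prove Lemma~\ref{lem:influence}. Consider the complete $b$-ary tree of height $\ell$, whose leaves have height $0$. Given spins $\tau$ on the leaves, define the \emph{cavity field} of a leaf $x$ to be $h_x(\tau)=\tau_x\cdot\infty$, and for the other vertices let
\[
h_x(\tau)=\sum_{y\text{ child of }x}g(h_y(\tau)).
\]
Each $h_x$ is increasing in $\tau$. We write $h(\tau)$ for the field at the root.

For $a\in\{\pm1\}$, let $\nu^a$ be the law of the following broadcast process. The root has spin $a$. Given that a vertex has spin $a'$, each of its children independently receives spin $a''$ with probability proportional to $\exp(\beta a'a''+h_*a'')$.

\begin{lemma}\label{lem:tree}
For all large $\ell$ there is a set $\mathcal B_\ell$ of leaf configurations such that:
\begin{enumerate}
\item[(i)] $\max_a\nu^a(\mathcal B_\ell)$ decays faster than any exponential in $\ell$;
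\item[(ii)] if $\tau\notin\mathcal B_\ell$ and $\tau'\ge\tau$, then $h(\tau')-h(\tau)\le2\beta\rho^{\ell/2}b^{-\ell}\,|\{x:\tau'_x\ne\tau_x\}|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Suppose first that $R=L+1+\ell$, and that $B(v,R)$ has no cycle other than possibly one inside $B(v,L)$. Then $B(v,R)$ consists of $B(v,L)$ and $N\le d^{L+1}$ disjoint complete $b$-ary trees of height $\ell$, each attached by one edge at its root. Their leaves form $S$, so $|S|=Nb^\ell$. Let $E_0$ be the event that the leaf configuration of at least one of these trees lies in $\mathcal B_\ell$.

Under $\pi_{B(v,R)}$, each tree has law $\nu^a$ given its root spin $a$. So by Fact~\ref{fact:marginal}(ii),
\[
\pi_{\Lambda_v}(E_0)\le e^{6\beta}d^{L+1}\max_a\nu^a(\mathcal B_\ell).
\]
Given the spins on $S$, the spins in $B(v,L)$ form an Ising model in which each tree adds the field $g(h)$ at its point of attachment. The derivative of $\Pr[\sigma_v=1]$ with respect to such a field is a covariance, and is at most $1$ in absolute value. Also $|g'|\le1$. Thus for $\sigma\notin E_0$ and $\sigma'\ge\sigma$, Lemma~\ref{lem:tree}(ii) gives
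\[
\psi_{v,R}(\sigma')-\psi_{v,R}(\sigma)\le2\beta\rho^{\ell/2}d^{L+1}\cdot\frac{|\{w\in S:\sigma'_w\ne\sigma_w\}|}{|S|}.
\]
Hence for each $L$ there is a constant $\ell(L)\ge R_{\min}$ such that both conclusions of the lemma hold when $\ell=\ell(L)$.

Now let $R'=1+\ell(0)$ and $R_{\max}=R'+1+\ell(R')$; for large $n$ we have $R_{\max}<r$. If $B(v,R')$ is a tree, apply the above with $L=0$ and $R=R'$. Otherwise the only cycle of $\Lambda_v$ lies in $B(v,R')$, and we apply it with $L=R'$ and $R=R_{\max}$.
\end{proof}

It remains to prove Lemma~\ref{lem:tree}. Its main ingredient is a doubly exponential tail bound for the cavity field; bounds of this kind also appear in~\cite{MSW}.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
For the tree of height $k$, let $p_k=\max_a\nu^a(h<h_0)$. We first show that $p_k\to0$. Choose the root spin $a$ with probability proportional to $e^{h_*a}$. The resulting mixture $\nu$ is the Ising model with field $h_*$ at the leaves. Under $\nu$, the conditional mean of the root spin given the leaves is $\tanh h$, so $\E_\nu\tanh h=\tanh h_*$. On the other hand $h\le h(\one)$, and $h(\one)\to h_*$ as $k\to\infty$. The nonnegative variable $\tanh h(\one)-\tanh h$ therefore has mean tending to zero, and $\nu(h<h_0)\to0$. Conditioning on the root spin costs only a constant factor, so $p_k\to0$.

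Since the iterates of $bg$ from $h_0$ tend to $h_*>h_0$, we can fix $m$ such that
\[
(bg)^{\circ m}(h_0)-2\beta\theta^{m-1}\ge h_0.
\]
In the tree of height $k+m$, consider the $b^m$ vertices of height $k$. If all their fields are at least $h_0$, then the root field is at least $(bg)^{\circ m}(h_0)$. An arbitrary change to one of these fields changes the field of its parent by at most $2\beta$, and the root field by at most $2\beta\theta^{m-1}$. So the root field can be below $h_0$ only if two of these vertices have fields below $h_0$. Given the spins at height $k$, the subtrees below are independent broadcast processes. Therefore
\[
p_{k+m}\le b^{2m}p_k^2,\qquad\text{that is,}\qquad b^{2m}p_{k+m}\le(b^{2m}p_k)^2.
\]
Choose $k_0$ such that $b^{2m}p_k\le1/2$ for all $k\ge k_0$. Then $p_k\le2^{-2^{\lfloor(k-k_0)/m\rfloor}}$ for $k\ge k_0$.

Fix $\xi\in(0,1)$ with $(b/\rho)^\xi\le\rho^{-1/2}$, and let $k=\lfloor\xi\ell\rfloor\ge1$. Define $\mathcal B_\ell$ as the event that some vertex of height $k$ has field below $h_0$. Its probability is at most $b^\ell p_k$, which proves (i).

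The complement of $\mathcal B_\ell$ is increasing, so it suffices to prove (ii) when $\tau'$ and $\tau$ differ at one leaf. Since $bg(h_0)\ge h_0$, in both configurations every vertex of height at least $k$ has field at least $h_0$. Follow the path from the leaf to the root. The two fields at height $1$ differ by $2\beta$. Each further step multiplies the difference by at most $1$, and by~\eqref{eq:rho} each step from height $k$ onwards multiplies it by at most $\rho/b$. Thus
\[
h(\tau')-h(\tau)\le2\beta(\rho/b)^{\ell-k}\le2\beta\rho^{\ell/2}b^{-\ell}.\qedhere
\]
\end{proof}

\section{Hypercontractivity and the bad events}\label{sec:hyper}

In this section we prove Lemma~\ref{lem:events}. For a tree-like graph $A$, let $Q^A_s$ be the semigroup of the continuous-time Glauber dynamics for $\pi_A$.

\begin{lemma}\label{lem:hyper}
There is a constant $s>0$ such that $\|Q^A_sf\|_{L^{64}(\pi_A)}\le\|f\|_{L^2(\pi_A)}$ for every tree-like graph $A$ and every $f$.
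\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:events}]
Take $s$ from Lemma~\ref{lem:hyper}, and choose $R_{\min}\ge3$ so that $\eta_s(R)\le d^{-4R}$ for $R\ge R_{\min}$. Write $\Lambda=\Lambda_v$, $\pi=\pi_\Lambda$ and $B_j=B(v,R_j)$. Given $E_j$, let $f_j(\tau)=Q^\Lambda_s(\tau,E_j)$ for $\tau\in\{\pm1\}^\Lambda$. Define $E_{j+1}$ as the set of configurations on $B_{j+1}$ \emph{all} of whose extensions $\tau$ to $\Lambda$ satisfy $f_j(\tau)>d^{-4R_j}$.

By Markov's inequality, Lemma~\ref{lem:hyper} and induction,
\[
\pi(E_{j+1})\le d^{256R_j}\,\E_\pi[f_j^{64}]\le d^{256R_j}\pi(E_j)^{32}
\le d^{(256\cdot2^j-32\cdot16^{j+1})R_0}\le d^{-16^{j+2}R_0}.
\]
This proves (i).

For (ii), let $\sigma\notin E_{j+1}$ be a configuration on $G$. Some $\tau\in\{\pm1\}^\Lambda$ agrees with $\sigma$ on $B_{j+1}$ and has $f_j(\tau)\le d^{-4R_j}$. Run the dynamics for $\mu$ from $\sigma$ and the dynamics for $\pi$ from $\tau$, with the same clocks and marks. Because $R_{j+1}<r$, every vertex of $B_{j+1}$ has degree $d$ in $\Lambda$, so the two update rules coincide on $B_{j+1}$. A disagreement in $B_j$ at time $s$ can therefore be traced back along an active walk to a vertex outside $B_{j+1}$. This walk has length greater than $R_j$, and such a walk exists with probability at most $\eta_s(R_j)$. Hence the dynamics on $G$ is in $E_j$ at time $s$ with probability at most $f_j(\tau)+\eta_s(R_j)\le2d^{-4R_j}$.
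\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
Suppose first that $A$ is a tree. Root it at a vertex of degree at most $1$, and embed it at the top of a complete $b$-ary tree with plus boundary condition. As the depth of that tree grows, the marginal on $A$ converges to an Ising model with field $g_*$ for each missing child. By Theorem~\ref{thm:msw}, this limit satisfies $\mathrm{LS}(C)$. It differs from $\pi_A$ only by a field $g_*$ at the root, which is a bounded perturbation. If $A$ has a cycle, Fact~\ref{fact:marginal}(i) gives one more bounded perturbation. So every $\pi_A$ satisfies $\mathrm{LS}(C')$ for a single constant $C'$.

Under $\pi_A$, the total field acting on a spin is at most $d\beta$ in absolute value, so all flip rates are bounded below by a positive constant. The Dirichlet form thus dominates a constant multiple of the right-hand side of $\mathrm{LS}(C')$, and Theorem~\ref{thm:gross} applies.
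\end{proof}

\section{Equilibrium estimates on the random graph}\label{sec:equilibrium}

In this section we prove Lemma~\ref{lem:equilibrium}. Part (i) is known~\cite{DM}, and part (iii) is a one-sided quantitative form of the local convergence of $\mu^+$ proved in~\cite{MMS}. All three parts follow from one first moment calculation.

For $a\in\{\pm1\}$ and an angle $\alpha$, set
\[
u_a(\alpha)=\sqrt{\cosh\beta}\,\cos\alpha+a\sqrt{\sinh\beta}\,\sin\alpha,\qquad
F(\alpha)=|u_+(\alpha)|^d+|u_-(\alpha)|^d,
\]
and let $F_*=\max_\alpha F(\alpha)$. A parametrization of this kind is used in~\cite{BBC}. For a set $\mathcal S$ of configurations, let $Z(\mathcal S)=Z\mu(\mathcal S)$ be its total weight in~\eqref{eq:gibbs}.

\begin{fact}\label{fact:max}
There is a positive vector $u^*$ with $u^*_+/u^*_-=e^{2g_*}$ such that, at every maximizer of $F$, the vector $(u_+,u_-)$ is $\pm(u^*_+,u^*_-)$ or $\pm(u^*_-,u^*_+)$. It satisfies
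\begin{equation}\label{eq:fixed}
\sum_{a'}e^{\beta aa'}(u^*_{a'})^{d-1}=F_*u^*_a.
\end{equation}
Moreover, there are $c>0$ and $p\ge2$ such that $F(\alpha)\le F_*(1-c\Delta^p)$, where $\Delta$ is the distance from $\alpha$ to the nearest maximizer.
\end{fact}

\begin{fact}\label{fact:bethe}
Every $d$-regular graph on $n$ vertices has $Z\ge F_*^n$.
\end{fact}

\begin{fact}\label{fact:wick}
In the configuration model, condition on the presence of a given partial matching, which forms a graph $\Lambda$ with fewer than $dn/2$ edges. Put $\deg_\Lambda x=0$ for $x\notin\Lambda$. For every fixed $\mathcal S\subseteq\{\pm1\}^V$, the conditional expectation of $Z(\mathcal S)$ is at most $dn\max_\alpha W_\alpha(\mathcal S)$, where
\[
W_\alpha(\mathcal S)=\sum_{\sigma\in\mathcal S}\ \prod_{xy\in E(\Lambda)}e^{\beta\sigma_x\sigma_y}\prod_{x\in V}|u_{\sigma_x}(\alpha)|^{d-\deg_\Lambda x}.
\]
\end{fact}

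\begin{proof}[Proof of Lemma~\ref{lem:equilibrium}]
Let $m_*=\tanh(dg_*)$, $\Delta_n=n^{-1/(2p)}$ and $\gamma=1/(4p)$. Under the normalized weights $W_\alpha$, the spins outside $\Lambda$ are i.i.d., and each contributes a factor $F(\alpha)$ to the total weight. If $\alpha$ is within $\Delta$ of a maximizer, their mean is $\pm m_*+O(\Delta)$. We call the maximizer \emph{positive} or \emph{negative} according to this sign.

For (i) and (ii), take $\Lambda$ empty. Let $\Delta$ be a small constant. Using Hoeffding's inequality for $\alpha$ within $\Delta$ of a maximizer, and Fact~\ref{fact:max} for all other $\alpha$, we get $W_\alpha(|M|\le2)\le F_*^ne^{-\Omega(n)}$. The same argument with $\Delta=\Delta_n$ gives
\[
W_\alpha\big(\,\big||M|-m_*n\big|>n^{1-\gamma}\big)\le F_*^ne^{-\Omega(\sqrt n)}.
\]
Both parts now follow from Facts~\ref{fact:bethe} and~\ref{fact:wick} and Markov's inequality.

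For (iii), fix $v$. Let $\Lambda$ be a partial matching that forms a possible simple tree-like value of $\Lambda_v$, and note that $|\Lambda|\le d^{r+1}=n^{o(1)}$. Let $\mathcal S$ be the set of configurations with $M\ge0$ whose restriction to $\Lambda$ is in $E(\Lambda,v)$. For every $\alpha$, the sum over the spins in $\Lambda$ contributes at most $e^{O(|\Lambda|)}$ to $W_\alpha(\mathcal S)$. There are three cases.
\begin{enumerate}
\item[(a)] If $\alpha$ is at distance at least $\Delta_n$ from all maximizers, then $W_\alpha(\mathcal S)\le F_*^ne^{-\Omega(\sqrt n)}$ by Fact~\ref{fact:max}.
\item[(b)] If $\alpha$ is within $\Delta_n$ of a negative maximizer, then the constraint $M\ge0$ and Hoeffding's inequality give $W_\alpha(\mathcal S)\le F_*^ne^{-\Omega(n)}$.
\item[(c)] If $\alpha$ is within $\Delta_n$ of a positive maximizer, then $|u_a(\alpha)|\le(1+O(\Delta_n))u^*_a$. As $\Delta_n|\Lambda|\to0$ and $u^*_a\propto e^{g_*a}$,
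\[
W_\alpha(\mathcal S)\le2F_*^{n-|\Lambda|}\,U_\Lambda\,\pi_\Lambda(E(\Lambda,v)),
\quad\text{where}\quad
U_\Lambda=\sum_{\tau}\prod_{xy\in E(\Lambda)}e^{\beta\tau_x\tau_y}\prod_{x\in\Lambda}(u^*_{\tau_x})^{d-\deg_\Lambda x}.
\]
If $\Lambda$ is a tree, summing out leaves with~\eqref{eq:fixed} gives $U_\Lambda=F_*^{|\Lambda|}$. One extra edge changes $U_\Lambda$ by a bounded factor.
\end{enumerate}
In all cases $W_\alpha(\mathcal S)=O(F_*^ne^{-2c_0\log^2n})$.

Let $\mathcal A_\Lambda$ be the event that the partial matching $\Lambda$ is present. Given $\mathcal A_\Lambda$, the ball $\Lambda_v$ equals $\Lambda$ unless two free half-edges of $\Lambda$ are matched to each other, which has probability $O(|\Lambda|^2/n)$. Hence $\sum_\Lambda\Pr[\mathcal A_\Lambda]\le2$. Summing the bound of Fact~\ref{fact:wick} over $\Lambda$, we find
\[
\E\big[Z\big(E(\Lambda_v,v)\cap\{M\ge0\}\big);\ \Lambda_v\text{ is simple and tree-like}\big]=O\big(nF_*^ne^{-2c_0\log^2n}\big).
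\]
By symmetry and Fact~\ref{fact:bethe}, $Z(M\ge0)\ge F_*^n/2$. Markov's inequality and a union bound over $v$ complete the proof.
\end{proof}

We finish with the proofs of the three facts. Fact~\ref{fact:bethe} is a special case of the Bethe lower bound of Ruozzi~\cite{Ruo}, and the short proof below is the loop series argument of Sudderth, Wainwright and Willsky~\cite{SWW}. The use of Wick's formula in Fact~\ref{fact:wick} is standard in the physics literature~\cite{BCP}.

\begin{proof}[Proof of Fact~\ref{fact:max}]
Let $H$ be the matrix with entries $e^{\beta aa'}$. The vectors $u(\alpha)$ trace out the ellipse $u^{\mathsf T}H^{-1}u=1$. The off-diagonal entries of $H^{-1}$ are negative. So if $u_+u_-<0$, then $(|u_+|,|u_-|)$ lies strictly inside the ellipse, and $u$ is not a maximizer. Up to a sign, we may thus assume that a maximizer $u$ is nonnegative.

The Lagrange condition is $(u_a^{d-1})_a=F_*H^{-1}u$. This is~\eqref{eq:fixed}, and it forces $u$ to be positive. Writing $u_+/u_-=e^{2x}$, we obtain $x=g(bx)$, so $x\in\{0,\pm g_*\}$. The value $x=0$ corresponds to $\alpha=0$. It is not a maximizer, because $b\theta>1$ and
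\[
F(\alpha)=(\cosh\beta)^{d/2}\big(2+d(b\theta-1)\alpha^2+O(\alpha^4)\big).
\]
Finally, near each maximizer $F$ agrees up to sign with $u_+^d+u_-^d$, a non-constant trigonometric polynomial. So $F_*-F$ vanishes there to finite order, and the last claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:bethe}]
Take the maximizer with $u=u^*$, and let $u'$ be the derivative of $u$ in $\alpha$ at that point. Then $e^{\beta aa'}=u_au_{a'}+u'_au'_{a'}$. Expanding over the edges gives
\[
Z=\sum_{I\subseteq E}\prod_{x\in V}w_{\deg_Ix},\qquad w_k=\sum_au_a^{d-k}(u'_a)^k=F_*\,\E[\zeta^k],
\]
where $\zeta$ equals $u'_a/u_a$ with probability $u_a^d/F_*$. At a maximizer $w_1=0$, so $\zeta$ is a two-valued variable with mean zero. Replacing $u'$ by $-u'$ if necessary, we may assume its values are $y$ and $-z$ with $y\ge z>0$. Then for $k\ge1$,
\[
\E[\zeta^k]=\frac{yz}{y+z}\big(y^{k-1}-(-z)^{k-1}\big)\ge0.
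\]
All terms of the expansion are therefore nonnegative, and the term $I=\emptyset$ equals $F_*^n$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:wick}]
The remaining $2m\le dn$ half-edges are matched uniformly at random. Fix $\sigma$, and let $a_1,\dots,a_{2m}$ be the spins at these half-edges. Let $(\varrho,\alpha)$ be the polar coordinates of a standard Gaussian vector in the plane. The variables $\varrho u_a(\alpha)$ are jointly Gaussian and centered, with covariances $e^{\beta aa'}$. By Wick's formula, the average over matchings of $\prod_{\{i,j\}}e^{\beta a_ia_j}$ equals
\[
\frac{\E[\varrho^{2m}]}{(2m-1)!!}\ \E_\alpha\prod_{i=1}^{2m}u_{a_i}(\alpha).
\]
Since $\E[\varrho^{2m}]=2^mm!$, the prefactor is $4^m/\binom{2m}{m}\le2m$. Now take absolute values, multiply by the weights of the edges of $\Lambda$, and sum over $\sigma\in\mathcal S$.
\end{proof}

\begin{thebibliography}{99}

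\bibitem{BCP} C. Bachas, C. de Calan and P. M. S. Petropoulos. Quenched random graphs. \emph{J. Phys. A} 27, 1994.

\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari. Random cluster model on regular graphs. \emph{Comm. Math. Phys.} 399, 2023.

\bibitem{DM} A. Dembo and A. Montanari. Gibbs measures and phase transitions on sparse random graphs. \emph{Braz. J. Probab. Stat.} 24, 2010.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.

\bibitem{FGZ} W. Feng, H. Guo and Y. Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197, 2026.

\bibitem{GaS} A. Galanis and D. \v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem{GhS} R. Gheissari and A. Sinclair. Low-temperature Ising dynamics with random initializations. In \emph{Proc. STOC}, 2022.

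\bibitem{GSS} R. Gheissari, A. Sly and Y. Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. Preprint, 2025.

\bibitem{HS} R. Holley and D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.} 46, 1987.

\bibitem{JS} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.

\bibitem{LiS} Z. Li and A. Sly. Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2610.27673, 2026.

\bibitem{LuS} E. Lubetzky and A. Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153, 2010.

\bibitem{MSW} F. Martinelli, A. Sinclair and D. Weitz. Glauber dynamics on trees: boundary conditions and mixing time. \emph{Comm. Math. Phys.} 250, 2004.

\bibitem{MMS} A. Montanari, E. Mossel and A. Sly. The weak limit of Ising models on locally tree-like graphs. \emph{Probab. Theory Related Fields} 152, 2012.

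\bibitem{MS} E. Mossel and A. Sly. Exact thresholds for Ising--Gibbs samplers on general graphs. \emph{Ann. Probab.} 41, 2013.

\bibitem{PS} V. Paliy and Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.

\bibitem{PW} Y. Peres and P. Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.

\bibitem{Ruo} N. Ruozzi. The Bethe partition function of log-supermodular graphical models. In \emph{Proc. NIPS}, 2012.

\bibitem{SZ} D. Stroock and B. Zegarli\'nski. The logarithmic Sobolev inequality for discrete spin systems on a lattice. \emph{Comm. Math. Phys.} 149, 1992.

\bibitem{SWW} E. Sudderth, M. Wainwright and A. Willsky. Loop series and Bethe variational bounds in attractive graphical models. In \emph{Proc. NIPS}, 2007.

\bibitem{Wor} N. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1999.

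\end{thebibliography}

\end{document}
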